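\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\saw}{saw}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Multiplicity of Symmetric Reeb Orbits on Star-Shaped Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A star-shaped hypersurface in $\C^n$ on which a rotation of order $m$ acts freely is known to carry a symmetric periodic Reeb orbit. For a large class of rotations, including all scalar ones with $m\geq4$, we show that it carries at least $n$ of them provided they are nondegenerate. This bound is optimal and needs no convexity or index assumption. Nondegeneracy cannot be dropped: if $m$ is not a prime power, then in every dimension there are hypersurfaces with exactly two symmetric orbits. This answers a question of Abreu, Liu and Macarini in the negative.
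\end{abstract}

\section{Introduction}

In this paper, we study how many symmetric periodic Reeb orbits a star-shaped hypersurface must carry. Fix $n,m\geq2$, integer \emph{weights} $k_1,\dots,k_n$ coprime to $m$, and the rotation
\[
\varphi\colon\C^n\to\C^n,\qquad \varphi(z^1,\dots,z^n):=\bigl(e^{2\pi ik_1/m}z^1,\dots,e^{2\pi ik_n/m}z^n\bigr).
\]
Let $\Sigma\subseteq\C^n$ be a smooth, compact, $\varphi$-invariant star-shaped hypersurface, with the contact form induced by $\lambda:=\frac12\sum(x^jdy^j-y^jdx^j)$. A simple periodic Reeb orbit is \emph{symmetric} if its image is $\varphi$-invariant. Symmetric orbits correspond bijectively to the simple periodic orbits on the lens space $\Sigma/\Z_m$ whose homotopy class generates the fundamental group.

B\"ahni \cite[Theorem~1.2]{Bah} found a noncontractible periodic Reeb orbit on $\Sigma/\Z_m$ for even $m$. Abreu, Liu and Macarini \cite{ALM} found a symmetric orbit for every $m$, and asked whether there are always $n$ of them, as on an irrational ellipsoid. We call an orbit \emph{strongly nondegenerate} if no eigenvalue of its linearised return map is a root of unity.

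\begin{theorem}[Multiplicity]\label{thm:mult}
Assume one of the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $m\geq4$ and all weights are equal.
\item $m$ is a prime power, and neither $k+k'$ nor $k+2k'$ is divisible by $m$ for any two weights $k,k'$, equal or not.
\end{enumerate}
If all symmetric orbits on $\Sigma$ are strongly nondegenerate, then there are at least $n$ of them. In particular, $\Sigma/\Z_m$ has at least $n$ simple noncontractible periodic Reeb orbits.
\end{theorem}

One would like to remove the nondegeneracy assumption. This is impossible, and the question in \cite{ALM} has a negative answer for every $n\geq3$.

\begin{theorem}[Few Symmetric Orbits]\label{thm:few}
Suppose that $m$ is not a prime power. For arbitrary weights and every $2\leq r\leq n$, there is a smooth, compact, $\varphi$-invariant star-shaped hypersurface in $\C^n$ with exactly $r$ symmetric orbits.
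\end{theorem}

Theorem \ref{thm:mult} is proven in Section \ref{sec:mult}, and Theorem \ref{thm:few} in Section \ref{sec:few}, which is independent of the rest. The first rests on an identity that recovers information on the weights from the homotopy classes of the symmetric orbits.

To state it, suppose that the symmetric orbits are $x_1,\dots,x_r$, with periods $ma_1,\dots,ma_r$. There are generators $g_j$ of $\langle\varphi\rangle$ with $x_j(t+a_j)=g_jx_j(t)$. Let $P_j$ be the linearised return map of the projection of $x_j$ to $\Sigma/\Z_m$, and set
\[
\varepsilon_j:=\sign\det(1-P_j),\qquad
m_j:=\begin{cases}2m&m\text{ odd and }\det(1+P_j)<0,\\ m&\text{otherwise.}\end{cases}
\]
For a generator $g$, let $l_j(g)$ be the integer $0<l<m_j$ with $g_j^l=g$, chosen to be odd if $m_j=2m$. For $x\notin\Z$ write $\saw(x):=1-2(x-\lfloor x\rfloor)$, an odd function of period one.

\begin{theorem}[Resonance Identity]\label{thm:res}
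Let $m\geq2$ and the weights be arbitrary. If $\Sigma$ has only finitely many symmetric orbits, all strongly nondegenerate, then they all have positive mean index, and for every $\gamma$ coprime to $m$
\begin{equation}\label{eq:res}
\sum_{j=1}^r\varepsilon_j\saw\Bigl(\frac{l_j(\varphi^\gamma)}{m_j}\Bigr)=\sum_{j=1}^n\saw\Bigl(\frac{\gamma k_j}{m}\Bigr).
\end{equation}
\end{theorem}

We compare these results with earlier work. Two symmetric orbits exist if $\Sigma$ is dynamically convex \cite[Theorem~1.2]{ALM}. To our knowledge, the bound $n$ for symmetric orbits in all dimensions was previously obtained only under additional restrictions such as pinching; see the references in \cite{ALM}. If all periodic orbits are counted, the bound $n$ is due to \c{C}ineli, Ginzburg and G\"urel \cite{CGG1} under dynamical convexity. In the nondegenerate case it is known under various index conditions; see \cite{AM,FZ} and the references there. Without such conditions only two orbits are known to exist, so Theorem \ref{thm:mult} is new for this count as well. Negative mean index was excluded in \cite[Theorem~B]{CGG2} for nondegenerate flows with finitely many periodic orbits in total. Zero mean index was excluded for symmetric orbits in \cite{LLX} when $n=m=2$, under a weaker nondegeneracy assumption.

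Our variational framework is a homogeneous version of those of Viterbo \cite{Vit} and Liu--Long \cite{LL}. From \cite{CGG1}, which builds on Shelukhin \cite{She}, we take the idea that bounded homology and the Smith inequality together produce long action intervals on which the homology has maximal dimension. The new ingredient is an integer that is preserved whenever the Smith inequality is an equality; see Appendix \ref{app}. Applied to primes $q\equiv-1\pmod m$, it compares the homotopy classes $g$ and $g^{-1}$. The proof of Theorem \ref{thm:few} exploits the classical phenomenon that a cyclic group whose order is not a prime power can act on a closed oriented manifold with a single fixed point; compare \cite{CF}.

Some cases remain undecided. We do not know whether there is a hypersurface with exactly one symmetric orbit. The question in \cite{ALM} is not settled here for $n=2$ or for prime powers $m$. Nor is its nondegenerate version for the rotations not covered by Theorem \ref{thm:mult}, which include those of order $2$ and $3$.

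\section{The Twisted Dual Action Functional}

Until the end of Section \ref{sec:res} we work under the hypotheses of Theorem \ref{thm:res}, and $g$ denotes a generator of $\langle\varphi\rangle$. Let $H$ be the function on $\C^n$ that is positively homogeneous of degree two and equals $1$ on $\Sigma$. It is smooth away from the origin, and $\nabla H$ has a Lipschitz constant $c_H$. The Reeb flow is the flow of $i\nabla H$.

\begin{definition}[Twisted Orbit]
A $g$-twisted orbit of period $\tau>0$ is a Reeb trajectory $x$, taken up to time shift, with $x(t+\tau)=gx(t)$ for all $t$.
\end{definition}

Since $g$ is a generator, the $g$-twisted orbits are precisely the iterates $x_j^l$ with $l\geq1$ and $g_j^l=g$. The period of $x_j^l$ is $la_j$.

Let $E_g$ be the space of $u\in L^2_{\mathrm{loc}}(\R,\C^n)$ with $u(s+1)=gu(s)$, with the real inner product of $L^2[0,1]$. It has an orthogonal basis of modes $e^{i\nu s}v$, where $gv=e^{i\nu}v$. Here $\nu$ is a nonzero rational multiple of $\pi$. Therefore the circle $S^1:=\R/m\Z$ acts by time shift with finite isotropy groups on $E_g\setminus\{0\}$. Moreover, for rational $K>0$ the operator $-i\frac{d}{ds}+K$ has a compact self-adjoint inverse $L$, with eigenvalues $(\nu+K)^{-1}$.

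\begin{definition}[Twisted Dual Action Functional]
For a step function $\chi\colon[0,1]\to[0,K/c_H)$, let $G_\chi^*(s,\cdot)$ be the Legendre transform of the uniformly convex function $\chi(s)H+\frac K2|\cdot|^2$. Define
\[
\Phi_\chi\colon E_g\to\R,\qquad\Phi_\chi(u):=\int_0^1G_\chi^*(s,u(s))\,ds-\frac12\langle Lu,u\rangle .
\]
We write $\Phi_t$ if $\chi$ is the constant $t$.
\end{definition}

The functional is $C^1$, homogeneous of degree two and nonincreasing in $\chi$. A point $u$ is critical if and only if $z:=Lu$ solves $\dot z=i\chi\nabla H(z)$. Hence nonzero critical points exist exactly when $\int_0^1\chi$ is a $g$-twisted period.

Let $F\subseteq E_g$ be the span of the modes with $|\nu+K|\leq4K$. The function $G_\chi^*-\frac1{4K}|\cdot|^2$ is convex and $\|L|_{F^\perp}\|\leq\frac1{4K}$, so $\Phi_\chi$ is uniformly convex along $F^\perp$. Thus
\[
f_\chi(\xi):=\min_{\eta\in F^\perp}\Phi_\chi(\xi+\eta),\qquad\xi\in F,
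\]
is attained at a unique $\eta$, which depends continuously on the data. The function $f_\chi$ is $C^1$, and its critical points correspond to those of $\Phi_\chi$. The projection $\{\Phi_\chi<0\}\to\{f_\chi<0\}$ has convex fibres and a continuous section, so it is a homotopy equivalence. With $S(F)$ the unit sphere, set
\[
Y_t=Y(g,K,t):=\{\xi\in S(F):f_t(\xi)<0\},\qquad0\leq t<K/c_H .
\]

\begin{lemma}\label{lem:morse}
The $S^1$-manifolds $Y_t$ have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Y_0$ is equivariantly homotopy equivalent to the unit sphere in the span of the modes with $-K<\nu<0$. This span has even dimension $d=d(g,K)$, which is positive if $K>2\pi$.
\item Up to equivariant homotopy equivalence, $Y_t$ changes only when $t$ crosses a twisted period. Then a disc bundle over $S^1/\Z_l$ is attached for each twisted orbit $x_j^l$ of that period. Its rank $\ind(x_j^l)$ is the index of
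\begin{equation}\label{eq:hess}
v\mapsto\int_0^1\langle(B+K)^{-1}v,v\rangle\,ds-\langle Lv,v\rangle,
\end{equation}
where $B(s):=\tau\Hess H(x_j(\tau s))$ and $\tau=la_j$.
\item If $k$ is coprime to $m$, then the fixed set of $\Z_k\subseteq S^1$ in $Y(g^k,kK,kt)$ is a copy of $Y(g,K,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\Phi_0$ is the quadratic form with coefficients $\frac12(K^{-1}-(\nu+K)^{-1})$ on the modes.

For (b), note that $\partial_tf_t(\xi)=-\int_0^1H(\nabla G_t^*(u))<0$ on $S(F)$, where $u=\xi+\eta$ is the minimiser. So $Y_t$ is the union of $\{f_0\leq0\}$ and the sublevel set $\{T<t\}$ of the $C^1$-function defined by $f_{T(\xi)}(\xi)=0$. By homogeneity, the critical points of $T$ at level $\tau$ are the critical points of $f_\tau$ that lie in $S(F)$. They form one circle $S^1/\Z_l$ for each $x_j^l$ of period $\tau$.

We check that $T$ is smooth near these circles. The minimiser satisfies $\nabla G_t^*(u)-L\eta\in F$. Since $L$ is bounded from $L^2$ to $C^0$, the map $(t,\xi)\mapsto u$ is continuous into $C^0$. Near a critical point, $u$ therefore vanishes nowhere, and the implicit function theorem in $C^0$ shows that it depends smoothly on $(t,\xi)$. The Hessian of $f_\tau$ has the same index and nullity as \eqref{eq:hess}. By nondegeneracy, its kernel is spanned by the radial direction and the direction of the circle. So the critical circles of $T$ are nondegenerate, and (b) follows from equivariant Morse theory.

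For (c), the map $u\mapsto u(k\,\cdot)$ identifies $E_g$ with the $\Z_k$-fixed subspace of $E_{g^k}$. It respects the subspaces $F$ and multiplies the functional by $1/k$.
\end{proof}

Denote the right-hand side of \eqref{eq:res} by $\delta(g)$, where $g=\varphi^\gamma$, and put $p_0:=d+\delta(g)-1$.

\begin{lemma}[Index Formula]\label{lem:index}
Let $ma_j\rho_j$ be the mean index of $x_j$. There is a multiset $\Theta_j$ of at most $n-1$ irrational numbers, depending only on $x_j$, such that
\[
\ind(x_j^l)=p_0+\rho_jla_j+e_j(l),\qquad e_j(l):=\sum_{\theta\in\Theta_j}\saw(l\theta).
\]
Moreover, $(-1)^{\ind(x_j^l)}=\sign\det(1-P_j^l)$.
\end{lemma}

\begin{proof}
Let $\mu$ be the lower semicontinuous Conley--Zehnder index on the universal cover of $\Sp(2n)$ \cite{Lon}, and let $\tilde g$ be a lift of $g$. For any path $B$ of symmetric matrices with $B+K>0$, let $\Gamma_B$ be the fundamental solution of $\dot z=iBz$. We claim that the index of \eqref{eq:hess} equals
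\[
d+\mu\bigl(\tilde g^{-1}\Gamma_B(1)\bigr)-\mu(\tilde g^{-1}).
\]
This is true for $B=0$. Along a segment $(B_\sigma)_{\sigma\in[0,1]}$ with $B_1-B_0>0$, both sides increase by $\sum_{0\leq\sigma<1}\dim\ker(\Gamma_{B_\sigma}(1)-g)$. The claim follows by comparing both $B$ and $0$ with a large multiple of the identity.

Now let $\Gamma$ be the linearised flow along $x_j$, and put $M:=\tilde g_j^{-1}\Gamma(a_j)$. From $\Gamma(t+a_j)=\tilde g_j\Gamma(t)M$ we get $\tilde g_j^{-l}\Gamma(la_j)=M^l$. The map $M$ is the identity on the symplectic plane spanned by $x_j(0)$ and $\dot x_j(0)$, and it is $P_j$ on the symplectic complement. As no eigenvalue of $P_j$ is a root of unity, the iteration formula \cite[Theorem~8.3.1]{Lon} reads
\[
\mu(M^l)=l\Delta-1+\sum_{\theta\in\Theta_j}\saw(l\theta).
\]
Here $\Delta$ is the mean index of $M$, the numbers $\theta$ are the irrational rotation numbers in the normal form of $P_j$, and the term $-1$ comes from the identity block. Likewise $\mu(\tilde g_j^{-l})=-l\Delta'-\delta(g_j^l)$, where $\Delta'$ is the mean index of $\tilde g_j$. This gives the formula with $\rho_ja_j=\Delta+\Delta'$. The last assertion follows from the parity rule $(-1)^{\mu(\Psi)-k}=\sign\det(1-\Psi)$ for nondegenerate $\Psi$ in dimension $2k$.
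\end{proof}

We call $x_j^l$ \emph{good} if its disc bundle is orientable.

\begin{lemma}\label{lem:good}
A $g$-twisted orbit $x_j^l$ is good if and only if $l\equiv l_j(g)\pmod{m_j}$. In this case $(-1)^{\ind(x_j^l)}=\varepsilon_j$.
\end{lemma}

\begin{proof}
The bundle is orientable if and only if a generator of $\Z_l$ acts on the negative space of \eqref{eq:hess} with a $(-1)$-eigenspace of even dimension. This is automatic for odd $l$, and $l$ is odd whenever $m$ is even. For even $l$, that dimension is the difference of the dimensions of the subspaces fixed by $\Z_{l/2}$ and by $\Z_l$. By the rescaling in Lemma \ref{lem:morse}(c), these are indices of $x_j^2$ and $x_j^1$. By Lemma \ref{lem:index}, their difference is even if and only if $\det(1+P_j)>0$. Both assertions follow.
\end{proof}

Let $q$ be an odd prime. By the Thom isomorphism, a good orbit contributes one copy of $\F_q$ in each of the degrees $\ind$ and $\ind+1$ to the homology of $(Y_{\tau+},Y_{\tau-})$. To the equivariant cohomology of this pair, over $\Q$ or over $\F_q$ with $q\nmid l$, it contributes one dimension, in degree $\ind$. The other orbits contribute nothing in any of these cases.

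\section{Boundedness of the Homology}

\begin{definition}[Regular Triple]
A triple $(g,K,t)$ is regular if $K$ is rational, $K>\max\{2\pi,2c_Ht\}$, and $t>0$ is not a $g$-twisted period.
\end{definition}

The next result is the analogue of the bound on the length of bars in the symplectic homology of a displaceable domain \cite{GS}. Fix $C_0$ with $3\pi|z|^2\leq2C_0H(z)$ for all $z$.

\begin{proposition}\label{prop:null}
If $C\geq C_0$ and both $(g,K,t-C)$ and $(g,K,t)$ are regular, then the inclusion $Y_{t-C}\subseteq Y_t$ vanishes on reduced homology.
\end{proposition}

\begin{proof}
Let $\chi_0$ and $\chi_1$ both equal $2(t-C)$ on $[0,\frac12]$. On $(\frac12,1]$ let $\chi_0=0$ and $\chi_1=2C$. The linear homotopies from the constants $t-C$ and $t$ to $\chi_0$ and $\chi_1$ preserve the order and the integrals. Along them, zero remains a regular value of the reduced functions on $S(F)$, so the induced map on homology does not change. It therefore suffices to contract $\{\Phi_{\chi_0}<0\}$ inside $\{\Phi_{\chi_1}<0\}$.

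Use the path $w(s):=e^{iKs}(Lu)(s)$ as the variable. It ranges over all $W^{1,2}$-paths with $w(1)=e^{iK}gw(0)$. We have $\dot w=ie^{iKs}u$ and $\frac12\langle Lu,u\rangle=\int_0^1w^*\lambda$. On $(\frac12,1]$,
\[
G_{\chi_0}^*(s,u)=\frac{|\dot w|^2}{2K},\qquad G_{\chi_1}^*(s,u)\leq\frac{|\dot w|^2}{2(K+6\pi)}.
\]
Let $w_b$ be the path obtained from $w$ by running through its second half at $1/b$ times the original speed and then resting. This does not change $\int w^*\lambda$. Hence $\Phi_{\chi_1}(w_b)\leq\Phi_{\chi_0}(w)$ as $b$ decreases from $1$ to $b_0:=K/(K+6\pi)$.

The path $w_{b_0}$ rests on a final interval of length $3\pi/(K+6\pi)$. On this interval, let $e$ run once counterclockwise, at constant speed, around a unit circle in $\C\times\{0\}$ starting at $0$. Let $e=0$ elsewhere. Then $\Phi_{\chi_1}(e)\leq\frac{2\pi}3-\pi<0$. As $w_{b_0}$ is constant where $e$ moves and $e$ is closed,
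\[
\Phi_{\chi_1}\bigl((1-\sigma)w_{b_0}+\sigma e\bigr)=(1-\sigma)^2\Phi_{\chi_1}(w_{b_0})+\sigma^2\Phi_{\chi_1}(e)<0
\]
for $\sigma\in[0,1]$. This completes the contraction.
\end{proof}

Write $b_p$ and $\tilde b_p$ for the ordinary and reduced Betti numbers over $\F_q$, and $b:=\sum_pb_p$. Put $\mathcal R:=\{\rho_1,\dots,\rho_r\}$.

\begin{corollary}\label{cor:bound}
There are constants $B_0$, $C_1\geq n$ and $t_1$, depending only on $\Sigma$ and $\varphi$, such that for every odd prime $q$ and every regular triple the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $b(Y_t)\leq B_0$.
\item If $t\geq t_1$, then the windows $\{p:|p-p_0-\rho t|\leq C_1\}$, $\rho\in\mathcal R$, are pairwise disjoint and contain every $p$ with $\tilde b_p(Y_t)\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The number of twisted orbits with period in an interval of length $C_0+1$ is uniformly bounded. For $t\leq C_0+1$, part (a) thus follows from Lemma \ref{lem:morse}. For larger $t$, Proposition \ref{prop:null} embeds $\tilde H_*(Y_t)$ into $H_*(Y_t,Y_{t-C})$ for a suitable $C\in[C_0,C_0+1]$. Now apply Lemmas \ref{lem:morse} and \ref{lem:index}.
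\end{proof}

\section{The Resonance Identity}\label{sec:res}

For a fixed odd prime $q$, consider the integer
\begin{equation}\label{eq:kappa}
\kappa(Y):=\sum_p(-1)^pp\,b_p(Y)+2\sum_p(-1)^p\dim H^p_{S^1}(Y;\Q).
\end{equation}
Denote the left-hand side of \eqref{eq:res} by $\omega(g)$, where $g=\varphi^\gamma$. Let $A$ be the set of positive integer multiples of the numbers $a_j$. It contains all twisted periods. We write $H^*(BS^1;\F_q)=\F_q[\mathsf u]$.

\begin{lemma}[Averaging]\label{lem:average}
For every $\epsilon>0$ there is $R>0$ with the following property, for all odd primes $q$ and all $g,K$. Let $J$ be a bounded interval disjoint from $qA$, with length $|J|\geq R$ and $\inf J\geq R$. Suppose that for all $t\in J$ other than the twisted periods, the triple $(g,K,t)$ is regular, $H^*_{S^1}(Y_t;\F_q)$ is free over $\F_q[\mathsf u]$, and $\kappa(Y_t)$ takes the same value $\kappa$. Then all $\rho_j$ are positive and
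\[
|\kappa-1-\omega(g)+\delta(g)|<\epsilon .
\]
\end{lemma}

\begin{proof}
All estimates below are uniform in $q$, $K$ and the position of $J$.

\emph{Step 1: Crossing a period.} Let $\tau\in J$ be a twisted period. Every $x_j^l$ of period $\tau$ has $q\nmid l$. So $H^*_{S^1}(Y_{\tau+},Y_{\tau-};\F_q)$ is a torsion module, and it maps to zero in the free module $H^*_{S^1}(Y_{\tau+};\F_q)$. The long exact sequence of the pair becomes
\[
0\to H^*_{S^1}(Y_{\tau+})\to H^*_{S^1}(Y_{\tau-})\to H^{*+1}_{S^1}(Y_{\tau+},Y_{\tau-})\to0 .
\]
By freeness and the Gysin sequence, the equivariant Poincar\'e series of $Y_t$ is $(1-\mathsf z^2)^{-1}\sum_pb_p(Y_t)\mathsf z^p$. Therefore
\begin{equation}\label{eq:hop}
\sum_p\bigl(b_p(Y_{\tau+})-b_p(Y_{\tau-})\bigr)\mathsf z^p=\sum_x\bigl(\mathsf z^{\ind(x)+1}-\mathsf z^{\ind(x)-1}\bigr),
\end{equation}
where $x$ runs over the good orbits of period $\tau$. For $x=x_j^l$, both exponents lie in the window of $\rho_j$ from Corollary \ref{cor:bound}.

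\emph{Step 2: Positivity.} Fix $\rho\in\mathcal R$. The sum $\sum(p-p_0-\rho t)\tilde b_p(Y_t)$ over the window of $\rho$ is bounded, by Corollary \ref{cor:bound}. By \eqref{eq:hop}, it jumps up by $2$ at each good orbit $x_j^l$ with $\rho_j=\rho$. By Lemma \ref{lem:good}, such orbits occur with bounded gaps. If $\rho\leq0$, the sum is also nondecreasing between the jumps, which is impossible for large $R$. Thus $\rho>0$.

\emph{Step 3: Moments.} For $k=0,1,2$ define the bounded functions
\[
M_k^\rho(t):=\sum(-1)^p(p-p_0-\rho t)^k\,\tilde b_p(Y_t),
\]
again summing over the window of $\rho$. By \eqref{eq:hop}, $M_0^\rho$ is a constant integer on $J$. Between twisted periods, $\frac d{dt}M_2^\rho=-2\rho M_1^\rho$. At a good orbit $x_j^l$ with $\rho_j=\rho$, the function $M_2^\rho$ jumps by
\[
-\varepsilon_j\bigl((e_j(l)+1)^2-(e_j(l)-1)^2\bigr)=-4\varepsilon_je_j(l).
\]
For each $j$, the good $l$ form an arithmetic progression. The elements of $\Theta_j$ are irrational and $\saw$ has mean zero. By Weyl's equidistribution theorem, which holds uniformly in the starting point, the jumps in $J$ add up to $o(|J|)$. Since $M_2^\rho$ is bounded and $\rho\neq0$,
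\begin{equation}\label{eq:mean}
\int_JM_1^\rho(t)\,dt=o(|J|).
\end{equation}

\emph{Step 4: Evaluation of $\kappa$.} The reduced Euler characteristic of $Y_t$ is $-1$. Hence
\[
\sum_p(-1)^pp\,b_p(Y_t)=-p_0+\sum_\rho M_1^\rho(t)+t\sum_\rho\rho M_0^\rho .
\]
The rational equivariant Euler characteristic of $Y_t$ is $d/2$ plus the signed number of good orbits of period less than $t$. Put $y_j(t):=(t/a_j-l_j(g))/m_j$. The number of such iterates of $x_j$ is $\lfloor y_j(t)\rfloor+1$, so
\[
2\sum_p(-1)^p\dim H^p_{S^1}(Y_t;\Q)=d+\omega(g)+\sum_j\varepsilon_j\Bigl(\frac{2t}{m_ja_j}+\saw(y_j(t))\Bigr).
\]
Adding the two formulas gives
\[
\kappa=1+\omega(g)-\delta(g)+\alpha t+\sum_\rho M_1^\rho(t)+\sum_j\varepsilon_j\saw(y_j(t)),
\]
where $\alpha:=\sum_\rho\rho M_0^\rho+\sum_j2\varepsilon_j/(m_ja_j)$. The number $\alpha$ lies in a finite set independent of $q$, $K$ and $J$. All terms on the right other than $\alpha t$ are bounded, and $\kappa$ is constant on $J$. So $\alpha=0$ for large $R$. Averaging over $J$ and using \eqref{eq:mean} proves the lemma.
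\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Choose $c>0$ such that every open interval of length at least one contains an open interval of length $c$ disjoint from $A$. Fix $g$ and $\epsilon>0$, and take $R\geq1$ as in Lemma \ref{lem:average}. By Dirichlet's theorem, there is an odd prime $q\equiv-1\pmod m$ with $q\geq R$ and $qc\geq R$.

By Corollary \ref{cor:bound}, the number $b(Y(h,K,t))$ attains a maximum $B_q$ over all regular triples with $h\in\{g,g^{-1}\}$. If it is attained at $(h,K,t)$ and $(h^q,qK,qt)$ is regular, then it is also attained at the latter triple. This follows from Lemma \ref{lem:morse}(c) and the Smith inequality in Proposition \ref{prop:smith}. Note also that regularity of $(h^q,qK,qt)$ implies that $t$ is not an $h$-twisted period.

The maximum is attained on an open interval of values of $t$. Multiplying this interval by a large power of $q$, we obtain $h$, $K$ and a bounded open interval $I_0\subseteq(1,\infty)$ of length at least one with the following property. For all $k\geq0$ and all $t\in q^kI_0$ other than the $h^{q^k}$-twisted periods, the triple $(h^{q^k},q^kK,t)$ is regular and attains $B_q$.

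Choose an open interval $I\subseteq I_0$ of length $c$ disjoint from $A$, and put $J:=qI$. Next choose an open interval $I'\subseteq J$ of length $c$ disjoint from $A$, and put $J':=qI'$. Then $J$ and $J'$ are disjoint from $qA$, and their lengths and infima are at least $R$.

The equality case of Proposition \ref{prop:smith} applies to $Y(h^{-1},qK,t)$ for all regular $t\in J$. So its equivariant cohomology is free and
\[
\kappa\bigl(Y(h^{-1},qK,t)\bigr)=\kappa\bigl(Y(h,K,t/q)\bigr).
\]
The right-hand side is a constant $\kappa$, because $I$ contains no twisted period. In the same way, for all regular $t\in J'$ the equivariant cohomology of $Y(h,q^2K,t)$ is free and
\[
\kappa\bigl(Y(h,q^2K,t)\bigr)=\kappa\bigl(Y(h^{-1},qK,t/q)\bigr)=\kappa .
\]
Apply Lemma \ref{lem:average} to $J$ and to $J'$. It shows that all $\rho_j$ are positive, and that the values of $\omega-\delta$ at $h^{-1}$ and at $h$ both lie within $\epsilon$ of $\kappa-1$. These two values are opposite, since $\saw$ is odd and $l_j(h^{-1})=m_j-l_j(h)$. Hence $|\omega(g)-\delta(g)|<\epsilon$, and $\epsilon$ was arbitrary.
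\end{proof}

\section{Multiplicity of Symmetric Reeb Orbits}\label{sec:mult}

\begin{lemma}\label{lem:test}
Let $\Psi(\beta)=\sum_\gamma c_\gamma\saw(\gamma\beta/m)$ with real coefficients $c_\gamma$, where $\beta,\gamma\in\Z_m^\times$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Psi(k_j)=1$ for all $j$, and $|\Psi|\leq1$;
\item if $m$ is odd, then $|\Psi(\beta)-\Psi(2^{-1}\beta)|\leq1$ for all $\beta$.
\end{enumerate}
Then $r\geq n$ under the hypotheses of Theorem \ref{thm:res}.
\end{lemma}

\begin{proof}
Define $\beta_j\in\Z_m^\times$ by $g_j^{\beta_j}=\varphi$. Then $l_j(\varphi^\gamma)\equiv\gamma\beta_j\pmod m$. If $m_j=m$, the $j$-th term on the left of \eqref{eq:res} is $\varepsilon_j\saw(\gamma\beta_j/m)$. If $m_j=2m$, let $0<b,b'<m$ represent $\gamma\beta_j$ and $2^{-1}\gamma\beta_j$. Considering odd and even $b$ separately, one finds
\[
\saw\bigl(l_j(\varphi^\gamma)/2m\bigr)=\saw(b/m)-\saw(b'/m).
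\]
Multiply \eqref{eq:res} by $c_\gamma$ and sum over $\gamma$. The right-hand side becomes $n$. The left-hand side becomes a sum of $r$ terms, each of absolute value at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
We may assume that there are finitely many symmetric orbits. It remains to find $\Psi$ as in Lemma \ref{lem:test}.

(a) After changing the generator, all weights equal $1$. Put $S(\beta):=m\saw(\beta/m)$, so that $S(\beta)=m-2\beta$ for $0<\beta<m$. For even $m$, take $\Psi:=S/(m-2)$. For odd $m\geq5$, take
\[
\Psi(\beta):=\frac{(m-2)S(\beta)+S(2\beta)}{m(m-3)}.
\]
Then $\Psi(\pm1)=\pm1$. For $\beta\neq\pm1$ the numerator has absolute value at most $(m-2)(m-4)+m-2\leq m(m-3)$. This proves (i).

For (ii), the function $D(\beta):=S(\beta)-S(2^{-1}\beta)$ equals $m-\beta$ for odd $\beta\in(0,m)$ and $-\beta$ for even $\beta\in(0,m)$. We must bound $|(m-2)D(\beta)+D(2\beta)|$ by $m(m-3)$. For $\beta=\pm1$ it equals $(m-2)(m-1)-2=m(m-3)$. Otherwise it is at most $(m-2)(m-3)+m-1$, which does not exceed $m(m-3)$ because $m\geq5$.

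(b) For an odd Dirichlet character $\psi$ modulo $m$,
\[
\sum_{\gamma\in\Z_m^\times}\psi(\gamma)\saw(\gamma\beta/m)=2L(0,\psi)\overline{\psi(\beta)}.
\]
As $m$ is a prime power, $\psi$ has the same $L$-function as the primitive character inducing it. So $L(0,\psi)\neq0$, by the functional equation and Dirichlet's theorem that $L(1,\bar\psi)\neq0$. Hence every real odd function on $\Z_m^\times$ has the form required in Lemma \ref{lem:test}.

Let $\Psi$ be $1$ on the weights, $-1$ on their negatives, and $0$ elsewhere. This is well defined because $m\nmid k+k'$. Condition (ii) could fail only if $\beta=\pm k$ and $2^{-1}\beta=\mp k'$ for some weights $k,k'$. This is excluded by $m\nmid k+2k'$.
\end{proof}

\section{Hypersurfaces with Few Symmetric Reeb Orbits}\label{sec:few}

In this section $m=m'm''$ with coprime $m',m''>1$. We raise the dimension of an example by taking a product with a surface that creates no symmetric orbits. We then restore the standard sphere by a surgery in a region that no symmetric orbit can enter.

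\begin{definition}[Asymmetric Region]
Let $\Z_m=\langle\varphi\rangle$ act on a manifold, preserving a contact form. An asymmetric region is a nonempty open set $U$, invariant under the Reeb flow, such that $U,\varphi U,\dots,\varphi^{m-1}U$ are pairwise disjoint.
\end{definition}

No symmetric orbit meets $U$ or any of its translates.

\begin{lemma}\label{lem:surface}
Let $k$ be coprime to $m$. One can attach $m$ bands to the unit disc in $\C$ to obtain an oriented surface $S$ with the following properties. The rotation by $2\pi k/m$ extends to a map $\varphi_S$ of order $m$ that permutes the bands cyclically, and no component of $\partial S$ is $\varphi_S$-invariant.
\end{lemma}

\begin{proof}
Identify the unit circle with $\R/m\Z$. Choose an integer $a$ with $a\equiv0\pmod{m'}$ and $a\equiv-1\pmod{m''}$. For each $j\in\Z_m$, attach a thin untwisted band joining $j$ to $j+a+\frac12$.

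Follow the boundary of $S$ counterclockwise. The arc $(j,j+\frac12)$ is succeeded by its translate by $-a$, and the arc $(j+\frac12,j+1)$ by its translate by $a+1$. So the stabiliser in $\Z_m$ of a boundary component is generated by $a$ or by $a+1$. Both subgroups are proper, so neither contains $k$.
\end{proof}

We use the Weinstein $h$-cobordism theorem \cite[Corollary~14.2]{CE} in the following special case. On a product cobordism of dimension $2n\geq6$, a Weinstein structure whose critical points all have index less than $n$ is homotopic to one without critical points.

\begin{proposition}[Raising the Dimension]\label{prop:step}
Let $n\geq3$. Let $\Sigma\subseteq\C^{n-1}$ be a star-shaped hypersurface, invariant under the rotation with weights $k_1,\dots,k_{n-1}$, that has exactly $r$ symmetric orbits and an asymmetric region $U$. Then there is a $\varphi$-invariant star-shaped hypersurface in $\C^n$ that has exactly $r$ symmetric orbits and an asymmetric region.
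\end{proposition}

\begin{proof}
\emph{Step 1: The product.} Take $S$ from Lemma \ref{lem:surface} with $k=k_n$, and denote the centre of the disc by $o$. Regarding the bands as Weinstein $1$-handles, we obtain an invariant Weinstein structure on $S$. Its Liouville form $\lambda_S$ is standard near $o$. Its Lyapunov function $f$ has the minimum $f(y)=|y|^2$ near $o$ and one saddle in each band.

Let $\hat S=S\cup([0,\infty)\times\partial S)$ be the completion. Let $N\colon\hat S\to[0,\infty)$ be a smooth proper function that vanishes on $S$, and on $(0,\infty)\times\partial S$ depends only on the first coordinate, with positive derivative. Let $H$ be the homogeneous Hamiltonian of $\Sigma$. Choose a smooth $h\colon[0,\infty)\to[0,\infty)$ with $h=0$ near $0$, $h'>0$ wherever $h>0$, and $h(s)=s$ for $s\geq\frac12$. Put
\[
Q(z,y):=h(H(z))+N(y),\qquad V:=\{Q\leq1\}\subseteq\C^{n-1}\times\hat S .
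\]
We write $\varphi$ also for the diagonal action, which is free away from $(0,o)$. The Liouville vector field $X$ of $\lambda+\lambda_S$ satisfies $dQ(X)>0$ wherever $Q>0$. So $\lambda+\lambda_S$ restricts to an invariant contact form on $\partial V$. Its Reeb orbits are reparametrised orbits of the Hamiltonian flow of $Q$, which is a product flow.

Consider a symmetric orbit $(z(t),y(t))$ on $\partial V$. If $N(y)>0$, then $y$ moves on a circle parallel to a component of $\partial S$. This component would be $\varphi_S$-invariant, which is impossible. So $y$ lies in $S$ and is constant. It is therefore fixed by $\varphi_S$, that is, $y=o$. Hence the symmetric orbits on $\partial V$ are exactly the $r$ symmetric orbits on $\Sigma\times\{o\}$. Moreover,
\[
O:=U\times\Int S\subseteq\partial V
\]
is an asymmetric region.

\emph{Step 2: The surgery.} Fix $z_0\in U$. Let $c\subseteq\Int S$ be an embedded loop that runs once along one band and closes up inside the disc. Since $\dim O\geq5$, the $h$-principle for isotropic embeddings \cite[Chapter~7]{CE} gives an isotropic circle $\Lambda\subseteq O$ that is smoothly isotopic to $\{z_0\}\times c$ in $O$.

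The region $O$ embeds into $\partial V/\Z_m$. Attach a Weinstein $2$-handle along the image of $\Lambda$, using any trivialisation of its symplectic normal bundle. This can be done without changing the contact form outside a compact neighbourhood of $\Lambda$ in $O$; see \cite{Wei} and \cite[Section~6.2]{Gei}. Let $M$ be the resulting contact manifold. The $\Z_m$-cover extends over the handle, and the cover $\tilde M$ arises from $\partial V$ by surgery along the $m$ circles $\varphi^j\Lambda$.

Let $O'\subseteq\tilde M$ be the surgered copy of $O$. The complement of $\bigcup_j\varphi^jO'$ is the old flow-invariant set $\partial V\setminus\bigcup_j\varphi^jO$, with its old flow. So the union of the disjoint open sets $\varphi^jO'$ is flow-invariant. As orbits are connected, each $\varphi^jO'$ is flow-invariant by itself. Thus $O'$ is an asymmetric region, and $\tilde M$ has exactly $r$ symmetric orbits.

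\emph{Step 3: Recognising the sphere.} Let $\zeta$ be a cutoff function of $Q$, equal to $1$ for $Q\leq\frac13$ and to $0$ for $Q\geq\frac23$. For small $\epsilon>0$, the function
\[
Q+\epsilon\,\zeta\cdot\bigl(|z|^2+f(y)\bigr)
\]
is an invariant Lyapunov function for $X$ on $V$, and $\partial V$ is a level set. Its critical points are the minimum $(0,o)$ and one free orbit of points of index one. A small sublevel set is a round ball in $\C^n$, with the standard Liouville form and the linear action of $\varphi$.

Remove the interior of this ball, divide by $\Z_m$, and attach the $2$-handle. We obtain a Weinstein cobordism $W$ from the standard contact lens space $S^{2n-1}/\Z_m$ to $M$. It has two critical points, of indices $1$ and $2$, and both indices are less than $n$.

The belt sphere of the $1$-handle is the image of $\partial V\cap(\C^{n-1}\times c^*)$, where $c^*$ is the unstable manifold of a saddle of $f$. We may arrange that the image of $\{z_0\}\times c$ meets it transversely in one point. So the two handles cancel smoothly, and $W$ is diffeomorphic to a product.

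By the Weinstein $h$-cobordism theorem, the structure on $W$ is homotopic to one without critical points. The Liouville flow of the latter, combined with Gray stability on both boundary components, gives a coorientation-preserving contactomorphism $S^{2n-1}/\Z_m\to M$. In $W$ it is homotopic to the inclusion. It therefore lifts to a $\varphi$-equivariant contactomorphism $S^{2n-1}\to\tilde M$.

The contact form of $\tilde M$ pulls back to $\varrho\lambda|_{S^{2n-1}}$ for a positive invariant function $\varrho$. The hypersurface $\{\sqrt{\varrho(z)}\,z:z\in S^{2n-1}\}$ is star-shaped and invariant. Its Reeb flow is equivariantly conjugate to that of $\tilde M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:few}]
Consider the ellipsoid $\sum_{j=1}^r\pi b_j|z^j|^2=1$ in $\C^r$, where $b_1=1$, $b_2=m$, and the positive numbers $1,b_3,\dots,b_r$ are rationally independent. Its periodic orbits are the $r$ coordinate circles, which are symmetric, and the remaining orbits in the $(z^1,z^2)$-plane.

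The function $\vartheta(z):=z^2\,(\overline{z^1})^m$ is constant along the flow, and $\vartheta\circ\varphi=e^{2\pi ik_2/m}\vartheta$. So $\vartheta$ vanishes on every symmetric orbit, and there are exactly $r$ such orbits. The set where $\vartheta\neq0$ and $0<\arg\vartheta<2\pi/m$ is an asymmetric region. Now apply Proposition \ref{prop:step} $n-r$ times.
\end{proof}

For $r<n$, the symmetric orbits of these examples are degenerate: the return map is the identity in the directions tangent to the surfaces $S$. For scalar rotations, Theorem \ref{thm:mult} shows that some symmetric orbit must fail to be strongly nondegenerate in any such example.

\appendix
\section{The Equality Case of the Smith Inequality}\label{app}

Let $q$ be a prime. We keep the notation $b_p$, $b$ and $\kappa$ from Corollary \ref{cor:bound} and \eqref{eq:kappa}. The inequality and the freeness statement below are classical. We include their proofs because the last assertion builds on them.

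\begin{proposition}\label{prop:smith}
Let $Y$ be equivariantly homotopy equivalent to a finite $S^1$-CW complex with finite isotropy groups, and let $Z$ be the fixed set of $\Z_q\subseteq S^1$. Then $b(Z)\leq b(Y)$. If equality holds, then $H^*_{S^1}(Y;\F_q)$ is free over $\F_q[\mathsf u]$ and $\kappa(Y)=\kappa(Z)$.
\end{proposition}

The number $\kappa(Z)$ does not depend on whether we let $S^1$ or $S^1/\Z_q$ act, since rational equivariant cohomology is the same for both.

\begin{proof}
The isotropy groups on $Y\setminus Z$ have order prime to $q$. Hence restriction is an isomorphism
\begin{equation}\label{eq:loc}
H^p_{S^1}(Y;\Bbbk)\cong H^p_{S^1}(Z;\Bbbk)\qquad\text{for large }p,
\end{equation}
both for $\Bbbk=\F_q$ and for the localisation $\Bbbk=\Z_{(q)}$.

The space $Z\times B\Z_q$ is a circle bundle over the Borel construction of $Z$, and its Euler class $q\mathsf u$ vanishes modulo $q$. Its Gysin sequence shows that $H^*_{S^1}(Z;\F_q)$ has rank $b(Z)$ over $\F_q[\mathsf u]$. By \eqref{eq:loc}, so does $H^*_{S^1}(Y;\F_q)$. The Gysin sequence of $Y$ over its Borel construction now gives $b(Y)=b(Z)+2k$, where $k$ is the number of cyclic torsion summands of $H^*_{S^1}(Y;\F_q)$. This proves the inequality, and freeness in the case of equality. It also shows that $H^*_{S^1}(Z;\F_q)$ is always free.

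Suppose that $H^*_{S^1}(Y;\F_q)$ is free. Let $h_p$ be its dimension in degree $p$, let $r_p:=\dim H^p_{S^1}(Y;\Q)$, and let $t_p$ be the number of cyclic torsion summands of $H^p_{S^1}(Y;\Z_{(q)})$. Freeness and the universal coefficient theorem give
\[
b_p+b_{p-2}+b_{p-4}+\dots=h_p=r_p+t_p+t_{p+1}.
\]
Taking alternating sums up to a large $N$, we obtain
\[
\sum_p(-1)^pb_p\Bigl(\Bigl\lfloor\frac{N-p}2\Bigr\rfloor+1\Bigr)=\sum_p(-1)^pr_p+(-1)^Nt_{N+1}.
\]
Add these identities for an even $N$ and for $N+1$. The left-hand sides add up to $\sum_p(-1)^pb_p\,(N-p+2)$. This equals $-\sum_p(-1)^pp\,b_p$, because $Y$ has Euler characteristic zero. Consequently
\[
\kappa(Y)=t_{N+2}-t_{N+1}.
\]
The same formula holds for $Z$, and the two right-hand sides agree by \eqref{eq:loc}.
\end{proof}

\end{document}
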